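\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\area}{\operatorname{area}}
\newcommand{\eps}{\varepsilon}

\title{\bf Thirteen more cases of the density problem\\ for triangulated ternary disc packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
There are 164 pairs $(r,s)$ for which discs of radii $1>r>s$ admit a triangulated packing of the plane. Fernique and Pchelina decided for 71 of them whether a triangulated packing is densest among all packings. We decide 13 more. For three pairs a triangulated ternary packing is densest; in particular, the maximal density for radii $1,\frac13,\frac16$ is $25\pi/(48\sqrt3)$. For two pairs a triangulated binary packing is densest. For eight pairs we give a packing denser than all triangulated ones. The upper bounds come from one analytic inequality valid for all triangles, and need no computer search.
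\end{abstract}

\section{Density of disc packings}

A \emph{packing} is a family $P$ of discs in the plane with disjoint interiors. Its \emph{density} is
$$\delta(P):=\limsup_{n\to\infty}\frac{\area(P\cap[-n,n]^2)}{4n^2}.$$
It is \emph{triangulated} if the segments joining the centers of tangent discs triangulate the plane, and \emph{saturated} if no disc of an allowed radius can be added. Given a finite set of radii, we look for the maximal density.

\subsection{One and two sizes}

For equal discs the maximum is $\pi/\sqrt{12}$, the density of the hexagonal packing \cite{FT43}. Kennedy \cite{Ken06} found that nine ratios $q_1>\dots>q_9$ allow a triangulated packing with two sizes. These binary cases are denoted $b_1,\dots,b_9$. In each of them a triangulated packing is densest, by results of Heppes \cite{Hep}, Kennedy \cite{Ken04}, and B\'edaride and Fernique \cite{BF}. This agrees with the following conjecture, which we quote from \cite{FP}.

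\begin{conjecture}[Connelly]\label{conj}
If a finite set of radii admits a saturated triangulated packing, then some triangulated packing has maximal density for these radii.
\end{conjecture}

\subsection{Three sizes}

Fernique, Hashemi and Sizova \cite{FHS} catalogued the 164 pairs $(r,s)$, called \emph{cases}, that allow a triangulated packing using the three radii $1>r>s$. The conjecture concerns 149 of them. Fernique \cite{F53} proved it in case 53. Fernique and Pchelina \cite{FP} then showed that a ternary triangulated packing is densest in 16 cases, that a binary one is densest in cases 1--15, and that the conjecture fails in 40 cases. Their positive results rely on interval arithmetic.

Two obstacles account for most of the cases they leave open. Either a disc has two different neighborhoods in the candidate packing, or no admissible constants could be found for their potentials. The journal version \cite{FPj} reports one more binary case and five more counter-examples.

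\section{Results and plan}

We call the discs of radii $1,r,s$ large, medium and small. In a triangulation with vertices at the centers, the \emph{corona} of a vertex is the cyclic word, up to reversal, formed by the radii of its neighbors. As in \cite{FHS}, we describe a case by a small and a medium corona of its triangulated packing. The two angle sums determine $r$ and $s$.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item[(a)] In the following cases the density is maximized by a triangulated ternary packing.
\begin{center}
\begin{tabular}{c|c|c|c|c}
case & coronas & $r$ & $s$ & maximal density\\\hline
71 & $11rs\,/\,1r1ss$ & $\approx0.188680$ & $\approx0.141340$ & $\approx0.95136$\\
75 & $11rs\,/\,1ss1ss$ & $\approx0.263299$ & $\approx0.166313$ & $\approx0.94626$\\
107 & $1r1s\,/\,1s1s1s$ & $1/3$ & $1/6$ & $25\pi/(48\sqrt3)$
\end{tabular}
\end{center}
\item[(b)] In cases 17 and 18, that is, for $s=q_5\approx0.386106$ and $r=q_2\approx0.545151$ or $r=q_3\approx0.533296$, the density is maximized by the triangulated binary packing of $b_5$. It equals $\pi(2+7s^2)/(6\sqrt3)\approx0.92006$.
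\item[(c)] In cases 34, 78, 81, 84, 96, 106, 147 and 153, described in Table~\ref{tab:counter}, there is a packing denser than every triangulated one.
\end{enumerate}
\end{theorem}

All thirteen cases are listed as open in \cite{FP}. Cases 17 and 18 meet the first obstacle above, cases 71 and 107 meet the second, and case 75 is one of the four called ``mysterious'' there. The packing of case 107 goes back to Fejes T\'oth \cite[p.~187]{FT64}. The survey \cite{Fsur} counts all of cases 1--18 as binary, but for cases 16--18 its source \cite{FP} compares triangulated packings only.

We add two comments on this comparison. First, a case is defined here by its radii or its coronas. Apart from 17, 18 and 107, we matched the case numbers to the coronas through the ordering of the catalogue. Second, we could compare with \cite{FPj} only through its totals. Its sixteenth binary case is presumably case 16, where $b_4$ is slightly denser than $b_5$. Its five additional counter-examples may overlap with (c), but cannot cover all eight of ours.

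Section~\ref{sec:dense} proves (a) and (b), and Section~\ref{sec:counter} proves (c). We do not obtain the full classification; Section~\ref{sec:other} discusses what remains.

\section{Cases where a triangulated packing is densest}\label{sec:dense}

\subsection{Strategy}

We follow the balancing principle of \cite{Hep,Ken04,BF,FP}: triangles that are too dense are compensated through potentials at the vertices. We make two changes.

First, we replace the area of a triangle by a quantity $F$ obtained from power cells. Comparing such cells with circumscribed polygons is an old idea, see \cite{Blind}. Unlike the area, $F$ stays large on stretched triangles, so that neither edge potentials nor caps are needed. Second, our vertex potential is a \emph{linear} function of the angle, with a signed coefficient chosen according to the corona.

It suffices to consider periodic packings. Indeed, keeping the discs inside a large square and repeating that square approximates any density. All sums below are over one period.

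The \emph{power cell} of a disc with center $A$ and radius $a$ is the set of points $X$ where $|X-A|^2-a^2$ is minimal among all discs. The cells are convex polygons that tile the plane, and each contains its disc. The dual tiling has the centers as vertices, and its edges are perpendicular to the sides of the cells \cite{Aur}. We cut its faces periodically into triangles. An added diagonal corresponds to a side of length zero.

Let $T=ABC$ be a triangle of this triangulation, with radii $a,b,c$ and angles $\theta_A,\theta_B,\theta_C$. Put $u_A=\tan(\theta_A/2)$. The side $AB$ has length $\ell_C=a+b+g_C$ with $g_C\ge0$. The distance $h_{AB}$ from $A$ to the radical axis of the discs at $A$ and $B$ satisfies
\begin{equation}\label{eq:h}
h_{AB}+h_{BA}=\ell_C,\qquad h_{AB}-a=\frac{g_C(2b+g_C)}{2\ell_C}\ge0 .
\end{equation}
We use the same notation for the other vertices and sides, and define
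$$F(T):=\sum_{A}\tfrac12\,a\,u_A\,(h_{AB}+h_{AC}).$$

\begin{lemma}\label{lem:cell}
The area of a period is at least $\sum_TF(T)$.
\end{lemma}

\begin{proof}
A convex polygon containing a disc of radius $a$ has area at least $a/2$ times its perimeter. Let its sides lie at distances $h_j$ from the center, and let $\theta_j$ be the angle between the normals of sides $j$ and $j+1$. Then the perimeter is $\sum_j(h_j+h_{j+1})\tan(\theta_j/2)$. Sum over the cells.
\end{proof}

Let $T^*$ be the \emph{tight} triangle with the same radii, in which all $g$ vanish. Stars refer to $T^*$. Its inradius is $\rho=\sqrt{abc/(a+b+c)}$. We have $u_A^*=\rho/a$ and $F(T^*)=\area(T^*)$. Put $\Delta_A=\theta_A-\theta_A^*$ and
\begin{align*}
D_A&:=a^2(u_A-u_A^*)-\tfrac12(a^2+\rho^2)\Delta_A=\tfrac12\int_{\theta_A^*}^{\theta_A}\Big(a^2\tan^2\tfrac\theta2-\rho^2\Big)d\theta\ \ge0,\\
G_C&:=\tfrac12\,a\,u_A(h_{AB}-a)+\tfrac12\,b\,u_B(h_{BA}-b)\ \ge0 .
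\end{align*}
Let $\sigma(T)$ be the sum of the three terms $D$ and the three terms $G$.

Fix the candidate density $\delta$. The \emph{emptiness} $e(T)$ of the tight triangle and the constants $\lambda_A$ are
$$e(T):=\area(T^*)-\frac1{2\delta}\sum_Aa^2\theta_A^*,\qquad \lambda_A:=\Big(\frac1\delta-1\Big)\frac{a^2}2 .$$
Since $\sum_A\Delta_A=0$, we have
\begin{equation}\label{eq:dec}
F(T)-\frac1{2\delta}\sum_Aa^2\theta_A=e(T)+\sigma(T)-\sum_A\lambda_A\Delta_A .
\end{equation}

\subsection{The local inequality}

We now bound $\sigma(T)$ below by the increases of the angles. For a vertex $C$, put
$$K_C:=\frac{abc}{a+b},\qquad \nu_C:=\frac{K_C}{\rho\sqrt{c^2+\rho^2}}.$$
Here $2K_C/\rho$ is the height of $T^*$ from $C$, and $\sqrt{c^2+\rho^2}$ is the distance from $C$ to the incenter. Hence $\nu_C\le1$.

\begin{lemma}\label{lem:open}
Assume $\Delta_C>0$. Assume also that $\Delta_B\le0$ if $\theta_A^*$ is obtuse, and that $\Delta_A\le0$ if $\theta_B^*$ is obtuse. Then
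$$G_C+D_C\ge K_C\min(\nu_C,1/\sqrt3)\,\Delta_C .$$
\end{lemma}

\begin{proof}
Write $\gamma,\Delta,K,\nu$ for $\theta_C,\Delta_C,K_C,\nu_C$. Open $T^*$ at $C$ up to the angle $\gamma$, keeping the two sides at $C$ fixed. Let $L$ be the third side of the resulting triangle, and $\theta_A',\theta_B'$ its other angles.

\emph{Step 1: $\ell_C\ge L$.} By the sine law,
$$\frac{\ell_C}{L}\ge\max\Big(\frac{\sin\theta'_A}{\sin\theta_A},\frac{\sin\theta'_B}{\sin\theta_B}\Big).$$
Since $\theta_A+\theta_B=\theta_A'+\theta_B'$, the claim follows if neither $\theta_A'$ nor $\theta_B'$ is obtuse. Suppose that $\theta'_A$ is obtuse, that is, $\ell_A^*\cos\gamma>\ell_B^*$. This inequality then holds throughout the opening, so $\theta_A^*$ is obtuse. The tangent of the angle at $B$ is $\ell_B^*\sin\gamma/(\ell_A^*-\ell_B^*\cos\gamma)$, and its derivative has the sign of $\ell_A^*\cos\gamma-\ell_B^*$. Hence $\theta_B\le\theta_B^*\le\theta_B'<\pi/2$, and the claim follows again. The case where $\theta'_B$ is obtuse is symmetric.

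\emph{Step 2: the term $G_C$.} Put
$$m=\frac{ab}{a+b},\quad t=\tan\frac{\pi-\gamma}4,\quad t_*=\tan\frac{\pi-\gamma^*}4,\quad z=\frac t{t_*}\in(0,1),\quad y=\frac{\sin(\gamma/2)}{\sin(\gamma^*/2)}.$$
By \eqref{eq:h}, both $a(h_{AB}-a)$ and $b(h_{BA}-b)$ are at least $m(\ell_C^2-\ell_C^{*2})/(2\ell_C)$. By convexity, $u_A+u_B\ge2t$. Also $L^2=(a-b)^2+4aby^2$, so $L\le y\,\ell_C^*$. With Step 1, we get
$$G_C\ge\frac{mt}2\cdot\frac{L^2-\ell_C^{*2}}L\ge2m^2t\,(y-1)\Big(1+\sin\frac{\gamma^*}2\Big)=\frac{8m^2t\,(t_*^2-t^2)}{(1+t^2)(1-t_*^4)},$$
where we used $\sin(\gamma/2)=(1-t^2)/(1+t^2)$. Next,
\begin{equation}\label{eq:delta}
\Delta=4\arctan\frac{t_*-t}{1+tt_*}\le\frac{4(t_*-t)}{1+tt_*}\le\frac{4(t_*-t)}{1+t^2}.
\end{equation}
Set
$$w=\frac{4t_*^2}{1-t_*^4}=\frac{\cos^2(\gamma^*/2)}{\sin(\gamma^*/2)}=\frac{c^2}{\rho\sqrt{c^2+\rho^2}}.$$
Then $m^2w=K\nu$ and $c^2/w=K/\nu$. Thus $G_C\ge\frac12K\nu\,z(1+z)\,\Delta$.

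\emph{Step 3: the term $D_C$.} We have $u_C=(1-t^2)/(2t)$. By \eqref{eq:delta},
$$u_C-u_C^*=\frac{(t_*-t)(1+tt_*)}{2tt_*}\ge\frac{(1+tt_*)^2}{8tt_*}\,\Delta .$$
Since $c^2+\rho^2=c^2(1+t_*^2)^2/(4t_*^2)$, this gives
$$D_C\ge\frac{c^2\Delta}8(1-z)\Big(\frac1{zt_*^2}-t_*^2\Big)\ge\frac{c^2(1-z)}{2wz}\,\Delta=\frac{K(1-z)}{2\nu z}\,\Delta .$$

\emph{Conclusion.} As $z(1+z)\ge3z-1$, we obtain
$$G_C+D_C\ge\frac{K\Delta}2\Big(\nu(3z-1)+\frac{1-z}{\nu z}\Big).$$
If $\nu\le1/\sqrt3$, then $1/(\nu z)\ge3\nu$, and the bracket is at least $2\nu$. If $1/\sqrt3\le\nu\le1$, the inequality of arithmetic and geometric means shows that it is at least $2\sqrt3-\nu-1/\nu\ge2/\sqrt3$.
\end{proof}

The next lemma covers the situation excluded from Lemma~\ref{lem:open}.

\begin{lemma}\label{lem:close}
Assume $\Delta_A,\Delta_B>0$. Then $\sigma(T)\ge M_A\Delta_A+M_B\Delta_B$, where $M_A=\frac12c^2+\rho^2$ if $a\ge b$ and $M_A=\frac12(c^2+\rho^2)$ otherwise, and $M_B$ is defined symmetrically.
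\end{lemma}

\begin{proof}
Let $\rho'$ be the inradius of $T$, so that $\rho'/u_C=c+(g_A+g_B-g_C)/2$. Both $au_A$ and $bu_B$ exceed $\rho>cu_C$. By \eqref{eq:h},
$$G_A+G_B\ge\tfrac12cu_C(g_A+g_B)\ge c\rho'-c^2u_C .$$
Adding $D_C$ gives
$$G_A+G_B+D_C\ge c(\rho'-\rho)+\tfrac12(c^2+\rho^2)(\Delta_A+\Delta_B).$$
Now $\rho'\ge(a+b)/(u_A^{-1}+u_B^{-1})$, with equality for $T^*$. Using $1/x\ge2-x$, we get
$$c(\rho'-\rho)\ge\frac{c\rho^2}{a+b}\Big(\frac1{u_A^*}-\frac1{u_A}\Big)+\frac{c\rho^2}{a+b}\Big(\frac1{u_B^*}-\frac1{u_B}\Big).$$
Both terms are nonnegative. If $a\ge b$, then $c/(a+b)\ge\rho^2/a^2$. The first term plus $D_A$ is then at least
$$\frac12\int_{\theta_A^*}^{\theta_A}\Big(\frac{\rho^4}{a^2\tan^2\frac\theta2}+a^2\tan^2\frac\theta2-\rho^2\Big)d\theta\ge\frac{\rho^2}2\Delta_A .$$
The same argument applies at $B$ if $b\ge a$.
\end{proof}

For equal radii we need a better constant. Write $x^+=\max(x,0)$.

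\begin{lemma}\label{lem:equi}
If $a=b=c$, then $\sigma(T)\ge0.475\,a^2\sum_A\Delta_A^+$.
\end{lemma}

\begin{proof}
Take $a=1$, so that $\sigma=F-\sqrt3$. Let $p,R,\rho'$ be the semiperimeter, circumradius and inradius of $T$. Recall that $(p-\ell_A)u_A=\rho'$ and $p\sum u_A=4R+\rho'$. Hence
$$F=\tfrac14\sum_Au_A(2p-\ell_A)=R+\rho'=R\sum_A\cos\theta_A .$$
Let $\varphi$ be the smallest angle. Then $R\ge1/\sin\varphi$, and the sum of the cosines is least for the angles $\varphi,\varphi,\pi-2\varphi$. So
$$F\ge f(\varphi):=\frac{2\cos\varphi-\cos2\varphi}{\sin\varphi},\qquad f(\pi/3)=\sqrt3 .$$
With $x=\cos\varphi\in[\frac12,1)$, the inequality $-f'(\varphi)\ge0.95$ reads $2x^3+0.95x^2-3x+1.05\ge0$. This polynomial is convex for $x\ge\frac12$, and its tangent at $x=0.57$ is positive on $[\frac12,1]$. Therefore $\sigma\ge0.95(\pi/3-\varphi)$. Finally, $\sum\Delta_A^+=\sum(-\Delta_A)^+\le2(\pi/3-\varphi)$.
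\end{proof}

We define the \emph{slope} $\Lambda_A(T)$, which depends only on the three radii. If they are equal, it is $0.475a^2$. Otherwise it is $K_A\min(\nu_A,1/\sqrt3)$. If $T^*$ is obtuse at a vertex $C\ne A$, we replace this last number by its minimum with $M_A$.

\begin{proposition}\label{prop:local}
Every triangle satisfies $\sigma(T)\ge\sum_A\Lambda_A(T)\,\Delta_A^+$.
\end{proposition}

\begin{proof}
For equal radii, use Lemma~\ref{lem:equi}. If $T^*$ is obtuse and both other angles increase, use Lemma~\ref{lem:close}. Otherwise Lemma~\ref{lem:open} applies at each vertex whose angle increases, and different vertices use different terms of $\sigma$.
\end{proof}

\subsection{Vertex potentials}

The \emph{defect} of a vertex $v$ is $\eps(v):=2\pi-\sum_{T\ni v}\theta_v^*=\sum_{T\ni v}\Delta_v$. It depends only on the corona of $v$.

\begin{proposition}\label{prop:crit}
Suppose that the vertices carry periodic weights $W(v)$ with $\sum_vW(v)\le\sum_Te(T)$, and periodic coefficients $k(v)$, such that
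\begin{align}
W(v)+k(v)\,\eps(v)&\ge0&&\text{for every vertex }v,\tag{V}\\
\big(\lambda_v+k(v)\big)-\big(\lambda_w+k(w)\big)&\le\Lambda_v(T)&&\text{for every triangle $T$ and all $v,w\in T$.}\tag{L}
\end{align}
Then the packing has density at most $\delta$.
\end{proposition}

\begin{proof}
Put $\mu_v=\lambda_v+k(v)$, and let $\mu$ be the least of these numbers on a triangle $T$. By (L) and Proposition~\ref{prop:local},
$$\sum_{v\in T}\mu_v\Delta_v=\sum_{v\in T}(\mu_v-\mu)\Delta_v\le\sigma(T).$$
So the right side of \eqref{eq:dec} is at least $e(T)+\sum_{v\in T}k(v)\Delta_v$. Sum over $T$ and use Lemma~\ref{lem:cell}. The area of a period minus $1/\delta$ times the area of its discs is at least $\sum_v(W(v)+k(v)\eps(v))\ge0$.
\end{proof}

From now on, weights are in units of $10^{-3}$ and angles are in degrees. Accordingly, $k$, $\lambda$ and $\Lambda$ are multiplied by $1000\pi/180$. Tables~\ref{tab:e} and~\ref{tab:slopes} give the values of the closed formulas above, for the densities $\delta$ of Theorem~\ref{main}. Equilateral triangles have positive emptiness because $\delta>\pi/\sqrt{12}$.

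We use the following conventions. A \emph{corner} $xy$ of a vertex is a pair of consecutive letters of its corona. A corona has at least three letters. We always take $k=0$ at vertices of nonnegative weight, and $W=0$ at large vertices. The few weights that must vanish exactly do so because the emptiness sums to zero over a period of the candidate packing.

\begin{table}[ht]\centering\small
\begin{tabular}{c|rrrrrrrr}
emptiness & $11s$ & $1rs$ & $1ss$ & $rrs$ & $rss$ & $sss$ & $11r$ & $1rr$\\\hline
107 & $-2.134$ & $0.632$ & $-1.264$ & $3.845$ & $2.401$ & $1.925$ & $17.1$ & $7.8$\\
75 & $-1.173$ & $0.421$ & $-0.954$ & $3.348$ & $2.460$ & $1.993$ & $10.3$ & $3.7$\\
71 & $-0.950$ & $-0.129$ & $-0.806$ & $2.302$ & $1.898$ & $1.617$ & $4.84$ & $1.066$\\
$(q_3,q_5)$ & $-2.105$ & $0.405$ & $-1.590$ & $4.86$ & $3.90$ & $3.694$ & $7.6$ & $4.8$\\
$(q_2,q_5)$ & $-2.105$ & $0.496$ & $-1.590$ & $4.89$ & $3.87$ & $3.694$ & $8.3$ & $5.4$
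\end{tabular}

\medskip
\begin{tabular}{c|rrrrr|rrr}
corner & $11$ & $1r$ & $1s$ & $rr$ & $rs$ & $\lambda_1$ & $\lambda_r$ & $\lambda_s$\\\hline
107 & 117.99 & 98.21 & 81.79 & 83.62 & 70.53 & 0.511 & 0.057 & 0.014\\
75 & 118.05 & 92.92 & 81.80 & 75.60 & 67.22 & 0.496 & 0.034 & 0.014\\
71 & 122.37 & 90.11 & 82.89 & 69.74 & 64.64 & 0.446 & 0.016 & 0.009\\
$(q_3,q_5)$ & 92.35 & 80.62 & 73.83 & 70.91 & 65.17 & 0.758 & 0.216 & 0.113\\
$(q_2,q_5)$ & 92.35 & 81.06 & 73.83 & 71.66 & 65.51 & 0.758 & 0.225 & 0.113
\end{tabular}
\caption{Emptiness of the tight triangles, tight angles at a small disc (the corner $ss$ has angle $60$), and the constants $\lambda$.}\label{tab:e}
\end{table}

\begin{table}[ht]\centering\small
\begin{tabular}{c|cc|cc|ccccc}
vertex & \multicolumn{2}{c|}{large} & \multicolumn{2}{c|}{medium} & \multicolumn{5}{c}{small}\\
triangle & $11s$ & others & $rss$ & others & $11s$ & $1ss$ & $sss$ & $1rs$ & $rss$, $rrs$\\\hline
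75, 107 & 1.23 & 0.77 & 0.22 & 0.27 & 0.83 & 0.238 & 0.229 & 0.34 & 0.17\\
71 & 1.00 & 0.52 & 0.134 & 0.153 & 0.71 & 0.176 & 0.165 & 0.22 & 0.115\\
17, 18 & 2.8 & 1.9 & 1.03 & 1.2 & 1.9 & 1.08 & 1.23 & 1.35 & 0.87
\end{tabular}
\caption{Lower bounds on the slopes $\Lambda$.}\label{tab:slopes}
\end{table}

\subsection{Proof of Theorem~\ref{main}(a): cases 75 and 107}

\emph{The packings.} In case 107, the large discs lie on a triangular lattice of side $4/\sqrt3$. A medium disc sits at the center of each lattice triangle. Two small discs touch at the midpoint of each edge, one on each side of it. The density is $25\pi/(48\sqrt3)$.

In case 75, the large discs lie at the vertices of a lattice of rhombi of side 2. One rhombus has vertices $(\pm h,0)$ and $(0,\pm(1+r))$. It contains a medium disc at the origin and four small discs at $(\pm\sqrt{r^2+2rs},\pm s)$. The tangency conditions are
$$s=\tfrac12r(1+r),\qquad h=\sqrt{r^2+2rs}+\sqrt{1+2s}=\sqrt{4-(1+r)^2}.$$
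The density is $\pi(1+r^2+4s^2)/(2h(1+r))$.

\emph{Weights.} We divide the emptiness of each triangle equally among its small vertices. Triangles without a small vertex have positive emptiness, which we discard. In both packings every triangle has a small vertex and all small discs have the same corona. Hence $1r1s$ has weight exactly $0$ in case 107, and $11rs$ has weight exactly $0$ in case 75.

\emph{Condition (V).} The table below lists all coronas of length 3 or 4 that have negative weight in one of the two cases. The bounds and the value of $k$ apply whenever the weight is negative. In each column (V) holds.
\begin{center}\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|ccccc|cccc}
 & $111$ & $11ss$ & $1s1s$ & $1r1s$ & $11r,11s,1ss$ & $111s$ & $11rs$ & $111r$ & $1111$\\\hline
$-W\le$ & 6.41 & 2.76 & 2.53 & 0.12 & 3.40 & 5.54 & 0.94 & 3.01 & 8.54\\
sign of $\eps$ & $+$ & $+$ & $+$ & $+$ & $+$ & $-$ & $-$ & $-$ & $-$\\
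$|\eps|\ge$ & 5.84 & 18.3 & 32.7 & 10.5 & 45 & 39.5 & 8.5 & 61 & 111\\
$k$ & 1.1 & 0.152 & 0.08 & 0.08 & 0.08 & $-0.145$ & $-0.12$ & $-0.12$ & $-0.12$
\end{tabular}
\end{center}
For longer coronas of negative weight we take $k=-0.07$. Give each corner the value $\omega=(\text{its weight})+0.07\,(\text{its tight angle})$. Then (V) reads $\sum\omega\ge25.2$. We have $\omega(ss)\ge4.84$, $\omega(1s)\ge5.093$, and $\omega\ge5.9$ for the other corners. So (V) holds for six or more corners, and for five corners unless all are of type $ss$ or $1s$. Among the three coronas left, $sssss$ and $1ssss$ have positive weight, and $1s1ss$ has $\sum\omega\ge25.21$.

\emph{Condition (L).} We bound its left side according to the vertex $v$, and compare with Table~\ref{tab:slopes}.
\begin{itemize}
\item If $v$ is large, it is at most $0.5+0.145<0.77$.
\item If $v$ is medium, it is at most $0.05+0.145<0.22$.
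\item If $v$ is small and $w$ is large, it is positive only for the corona $111$. Then $T$ has type $11s$, and it is at most $1.1-0.48<0.83$.
\item If $v$ is small and $w$ is medium, it is at most $0.08$.
\item Let $v$ and $w$ be small. If $v$ has corona $11ss$, then $w$ has a corner $ss$, so $k(w)\ge-0.07$ and the difference is at most $0.222$. Otherwise it is at most $0.08+0.145=0.225$. This suffices for $1ss$ and $sss$. In a triangle $rss$, both coefficients lie in $[-0.12,0]$.
\end{itemize}
Proposition~\ref{prop:crit} concludes the proof.\qed

\subsection{Proof of Theorem~\ref{main}(a): case 71}

\emph{The packing.} The large discs again lie at the vertices of a lattice of rhombi of side 2. One rhombus has vertices $(\pm h,0)$ and $(0,\pm d)$, where $d=\sqrt{1+2r}$ and $h=\sqrt{3-2r}$. It contains medium discs at $(\pm r,0)$ and small discs at $(\pm x,\pm s)$, where $x=r+\sqrt{r^2+2rs}$. The tangency conditions are
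$$x+\sqrt{1+2s}=h,\qquad x^2+(d-s)^2=(1+s)^2 .$$
The density is $\pi(1+2r^2+4s^2)/(2dh)$. Summing the emptiness over half a rhombus gives
\begin{equation}\label{eq:71}
e(1rr)+2e(1rs)+e(rss)+e(1ss)+2e(11s)=0 .
\end{equation}

\emph{Weights.} A triangle $1rs$ gives its emptiness to its medium vertex. A triangle $rss$ gives $0.2$ to its medium vertex and half of the rest to each small vertex. Every other triangle divides its emptiness equally among its vertices that are not large; that of $111$ is discarded.

A small vertex with corona $11rs$ now has weight $-\tau$, with $\tau\approx0.504$. It takes $\tau$ from its medium neighbor and ends with weight $0$.

\emph{Condition (V) at small vertices.} The coronas of length 3 or 4 and negative weight are the following.
\begin{center}\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|cccc|ccccc}
 & $11ss$ & $1s1s$ & $1r1s$ & $11r,11s,1ss$ & $111$ & $111s$ & $1111$ & $111r$ & $11rr$\\\hline
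$-W\le$ & 1.22 & 1.62 & 0.81 & 1.76 & 2.85 & 2.71 & 3.80 & 1.90 & 0.19\\
sign of $\eps$ & $+$ & $+$ & $+$ & $+$ & $-$ & $-$ & $-$ & $-$ & $-$\\
$|\eps|\ge$ & 11.8 & 28 & 14 & 57 & 7.09 & 50 & 129 & 64 & 12\\
$k$ & 0.11 & 0.06 & 0.06 & 0.06 & $-0.41$ & $-0.06$ & $-0.03$ & $-0.03$ & $-0.03$
\end{tabular}
\end{center}
The corona $1s1ss$ has $W\ge-1.08$ and $\eps\le-31$, and we take $k=-0.04$. For the other longer coronas of negative weight we take $k=-0.03$. With $\omega=\text{weight}+0.03\cdot\text{angle}$, we need $\sum\omega\ge10.8$. Here $\omega(1s)\ge2.08$, $\omega(ss)\ge2.33$, and $\omega\ge2.7$ for the other corners. The sum can therefore be too small only for $1s1ss$.

\emph{Condition (V) at medium vertices.} At a medium disc, the corners $11$, $1r$, $1s$, $rs$, $ss$ have tight angles $114.55$, $80.87$, $73.78$, $55.13$, $50.72$. A neighbor that takes $\tau$ appears in the corona between a letter $1$ and a letter $s$. So a corona without the letter $1$ has positive weight.

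We cut any other corona at its letters $1$ into blocks, and now put $\omega=\text{weight}+0.06\cdot\text{angle}$ for each block. By \eqref{eq:71}, the block $1ss1$ has weight at least $-e(1rr)$, and the block $1r1$ has weight exactly $e(1rr)$. We obtain the following bounds.
\begin{center}\small
\begin{tabular}{c|ccccc}
block & $11$ & $1r1$ & other, containing $r$ & $1s1$ & $1s^n1$, $n\ge2$\\\hline
weight $\ge$ & $4.8$ & $e(1rr)$ & $0.66$ & $-0.26$ & $-e(1rr)+0.2(n-2)$\\
$\omega\ge$ & $11.7$ & $10.76$ & $13.2$ & $8.59$ & $10.82+3.24(n-2)$
\end{tabular}
\end{center}
For the third column, note that each of the two ends of the block contributes at least $0.33$ to the weight, and that the angle is at least $209.7$.

If $\sum\omega\ge21.6$, then (V) holds with $k=-0.06$. By the table, the only other coronas that can have negative weight are these:
\begin{itemize}
\item $1s1ss$, with $W\ge-1.33$ and $\eps\ge14.1$;
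\item $1s^5$, with $W\ge-0.47$ and $\eps\ge9.5$;
\item $1s1s$ and $1s^n$ for $2\le n\le4$, with $W\ge-1.07$ and $\eps\ge60$.
\end{itemize}
For them (V) holds with $k=0.095$. None of them contains the letter $r$.

\emph{Condition (L).} A small vertex with a medium neighbor has $k\in[-0.03,0.06]$. If it has a corner $rs$ or $rr$, then $k\le0$. The left side of (L) is thus bounded as follows.
\begin{itemize}
\item If $v$ is large, it is at most $0.44+0.41$ in $11s$, and at most $0.44+0.06$ elsewhere.
\item If $v$ is medium, it is at most $0.007+0.095+0.03=0.132$ for small $w$, and at most $0.06$ otherwise.
\item If $v$ is small, it is at most $0$ in $11s$, $0.17$ in $1ss$, $0.15$ in $sss$, $0.12$ in $1rs$, and $0.06$ in $rss$ and $rrs$.
\end{itemize}
All these bounds are below the slopes in Table~\ref{tab:slopes}.\qed

\subsection{Proof of Theorem~\ref{main}(b)}

The packing of $b_5$ tiles the plane by regular hexagons of side 2. The large discs are at the vertices, and each hexagon contains a flower of seven small discs. Its density is the stated one, and
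\begin{equation}\label{eq:b5}
e(11s)+e(1ss)+e(sss)=0 .
\end{equation}

\emph{Weights.} Call a small vertex with corona $11sss$ a \emph{petal}. As in \cite{BF}, the center of a flower must pass its share on to the petals. We let each triangle $sss$ give half of its emptiness to each of its petals, and nothing to its other vertices.

This is allowed because such a triangle has at most two petals. Indeed, call one of its edges \emph{outer} if the triangle across that edge has a large vertex. A petal lies on exactly one outer edge of the triangle, and three vertices have no perfect matching.

Every other triangle divides its emptiness equally among its small vertices. If it has none, its emptiness is positive and is discarded. By \eqref{eq:b5}, petals have weight $0$.

\emph{Condition (V).} For coronas of negative weight we choose $k$ as follows.
\begin{itemize}
\item The corona $1111$ has $W\ge-8.43$ and $\eps\le-9.38$. Take $k=-0.9$.
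\item The corona $111r$ has $W\ge-3.41$ and $\eps\ge13.1$. All other coronas of length at most 4 have $W\ge-6.4$ and $\eps\ge27$. Take $k=0.3$ for all of these.
\item The coronas $1s1ss$ and $1ssss$ have $W\ge-3.18$ and $\eps\ge4.68$. Take $k=0.68$.
\item For all others take $k=-0.2$.
\end{itemize}
In the last case put $\omega=\text{weight}+0.2\cdot\text{angle}$; we need $\sum\omega\ge72$. For the corners $ss$, $1s$, $rs$, $11$, $1r$, $rr$, the value $\omega$ is at least $12$, $13.96$, $14.96$, $16.36$, $16.5$, $19$ respectively. This settles six or more corners.

Consider five corners, none of type $ss$. If at most two are of type $1s$, the sum is at least $72.8$. Otherwise the corona is $11s1s$ or $1rs1s$, and the sum is at least $72.2$. The remaining coronas of length five with a corner $ss$ and negative weight are $111ss$, $11rss$ and $1r1ss$. Their sums are at least $72.6$.

\emph{Condition (L).} At a large vertex the left side is at most $0.65+0.9<1.9$. At a medium vertex it is at most $0.12+0.2$. At a small vertex it is at most $0.88$ in $1ss$ and $sss$, and at most $0.5$ in the other triangles. All these bounds are below the slopes in Table~\ref{tab:slopes}.\qed

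\section{Counter-examples: proof of Theorem~\ref{main}(c)}\label{sec:counter}

\subsection{Density of the triangulated packings}

We use two known facts. For each of the cases 19--164, the periodic packing shown in the catalogue is the densest triangulated one \cite{FHS}. In the cases left open in \cite{FP}, discs of a given size have a single corona in that packing, apart from the corona formed by six discs of their own size \cite[Section~5.1]{FP}.

The small and medium coronas therefore fix the proportions of all non-equilateral triangles, and force some equilateral ones. Table~\ref{tab:counter} gives these numbers $n_T$ per medium disc with the listed corona. Any further triangle is equilateral. It has density $\pi/\sqrt{12}$ and lowers the average. So every triangulated packing has density at most
$$\delta_{\rm tri}:=\frac{\sum_Tn_T\cdot\frac12\sum_Aa^2\theta_A^*}{\sum_Tn_T\sqrt{abc(a+b+c)}}.$$

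In cases 147 and 153 the table also counts triangles $111$, for the following reason. The coronas force the small discs to form triangles (case 147) or flowers of seven (case 153). Each such group lies, together with three medium discs, in a hexagon of side 2 with large discs at its vertices. The angles of the hexagon alternate between $\alpha$ and $240^\circ-\alpha$, with $\alpha\approx90.07^\circ$ and $\alpha\approx85.10^\circ$ respectively. The only way to complete a full turn around one of its vertices is to use each of these angles once and the angle $60^\circ$ twice. Hence there are at least two triangles $111$ per hexagon.

\begin{table}[ht]\centering\footnotesize\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|c|c|c|l}
case & coronas & $r$ & $s$ & triangles per medium disc\\\hline
34 & $1rr\,/\,1srrs1srs$ & 0.34920 & 0.07046 & $4(1rs)+2(rrs)+\frac13(rrr)$\\
78 & $11rsr\,/\,1rr1ss$ & 0.72959 & 0.54507 & $(11s)+(1rr)+2(1rs)+(rss)+\frac13(rrr)$\\
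81 & $1r1r\,/\,111r1s$ & 0.80709 & 0.37062 & $2(11r)+(1rr)+2(1rs)$\\
84 & $1r1r\,/\,11rr1s$ & 0.75387 & 0.35712 & $(11r)+(1rr)+2(1rs)+\frac13(rrr)$\\
96 & $1r1s\,/\,111s1s$ & 0.56155 & 0.21922 & $2(11r)+4(1rs)+2(1ss)$\\
106 & $1r1s\,/\,1rrr1s$ & 0.54681 & 0.21643 & $(1rr)+2(1rs)+(1ss)+\frac23(rrr)$\\
147 & $1rssr\,/\,111ss$ & 0.41507 & 0.29423 & $2(11r)+2(1rs)+(rss)+\frac13(sss)+\frac23(111)$\\
153 & $1rsss\,/\,111ss$ & 0.35743 & 0.21246 & $2(11r)+2(1rs)+(rss)+(1ss)+2(sss)+\frac23(111)$
\end{tabular}

\medskip
\begin{tabular}{c|cccccccc}
case & 34 & 78 & 81 & 84 & 96 & 106 & 147 & 153\\\hline
$\delta_{\rm tri}\le$ & 0.9565 & 0.9110 & 0.9114 & 0.9127 & 0.9243 & 0.9241 & 0.9175 & 0.9216\\
denser packing & H & B & R$(1.004,1.3195)$ & R$(1,1.2983)$ & R$(1.0035,1.0035)$ & R$(1,1)$ & S & R$(1,1)$\\
its density $\ge$ & 0.9609 & 0.9115 & 0.9185 & 0.9135 & 0.9298 & 0.9325 & 0.9195 & 0.9272
\end{tabular}
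\caption{The eight counter-examples.}\label{tab:counter}
\end{table}

\subsection{Denser packings}

The counter-examples of \cite{FP} are deformations of triangulated binary packings. Two of ours, B and S, are of that kind. The other six start from binary packings that are not triangulated. Such arrangements appear in the study of two disc sizes \cite{LH,Fbin}, and we only adapt them to the present radii.

\emph{Packing {\rm R}$(a,b)$.} Put the large discs on the lattice $2a\mathbb Z\times2b\mathbb Z$. Let $x=\sqrt{(1+s)^2-b^2}$ and $y=\sqrt{(1+s)^2-a^2}$. In the rectangle $[0,2a]\times[0,2b]$, put small discs at $(a,y)$, $(a,2b-y)$, $(x,b)$ and $(2a-x,b)$, and repeat periodically. This is a packing as soon as
$$a,b\ge1,\qquad \min(x,\,y,\,a-x,\,b-y)\ge s,\qquad (a-x)^2+(b-y)^2\ge4s^2 .$$
These conditions hold for the five entries of Table~\ref{tab:counter}. The density is $\pi(1+4s^2)/(4ab)$.

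\emph{Packing {\rm H}.} Take the hexagonal packing of large discs and put six small discs in each hole. Three lie at distance $2s/\sqrt3$ from the center of the hole, in the directions of the large centers. The other three lie at distance $4s/\sqrt3$, in the opposite directions. They fit if
$$1+s+\frac{2s}{\sqrt3}\le\frac2{\sqrt3},\qquad 1+\frac{(1-4s)^2}3\ge(1+s)^2 ,$$
and both conditions hold in case 34. The density is $\pi(1+12s^2)/\sqrt{12}$.

\emph{Packing {\rm B}.} In case 78 we have $s<q_2$. The densest packing of $b_2$ has equally many discs of the two sizes, and density $0.91162\ldots$ Shrink its small discs to radius $s$. The density is multiplied by $(1+s^2)/(1+q_2^2)$.

\emph{Packing {\rm S}.} Put the large discs on a square lattice of side $\sqrt2(1+r)$, which exceeds 2 in case 147. Put a medium disc at the center of each square. The density is $\pi(1+r^2)/(2(1+r)^2)$.

In each column of Table~\ref{tab:counter}, the density obtained exceeds $\delta_{\rm tri}$.\qed

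\section{Remaining cases}\label{sec:other}

Together with the theorem of \cite{FP}, Theorem~\ref{main} decides Conjecture~\ref{conj} in 84 of the 149 cases. The natural goal is to decide all of them, and we fall short of it for two reasons.

On the positive side, Proposition~\ref{prop:crit} holds for arbitrary radii, but Lemma~\ref{lem:cell} keeps only half of the first-order cost of a gap between two discs. We could satisfy (V) and (L) only when the candidate is nearly as dense as the densest tight triangles. In the case $1rsr\,/\,1ss1ss1ss$, for instance, the coronas $111s$ and $1s1s$ may be adjacent, and with our weights their coefficients are too far apart.

On the negative side, some comparisons are extremely close. In the case $1r1s\,/\,1r1r1s$ the triangulated packing has density about $0.91975$. The best competitor we found, a deformation of the packing $1r1s\,/\,11s1s1s$, has density about $0.91974$. Deciding such a case will require either a new packing or an almost lossless local bound.

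\end{document}
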